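\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\makeatletter
\def\ps@pprintTitle{%
 \let\@oddhead\@empty
 \let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}%
 \let\@evenfoot\@oddfoot}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{An arithmetic improvement of the upper bound for maximal projection constants.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_\R(m)$ be the largest absolute projection constant of a real $m$-dimensional normed space. B. Der\c{e}gowska and B. Lewandowska proved that $\lambda_\R(m)\leq\delta_m:=\frac{2}{m+1}\big(1+\frac{m-1}{2}\sqrt{m+2}\big)$, with equality if $\R^m$ contains a maximal equiangular tight frame. In 2026, V. Sivashankar, Q. Tang and T. Wakhare lowered this bound by $\frac m2(2m)^{-4m-8}$ for even $m\geq4$ such that $m+2$ is not a square. We lower it by an explicit inverse-polynomial amount in every dimension in which it is not attained. If $m\geq 4$ and the distance $\theta$ from $\sqrt{m+2}$ to the nearest odd integer is positive, we show that
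$$
\lambda_\R(m)\leq\delta_m-\frac{\theta^2\log(2/\theta)}{10^4\sqrt m\,\log m}.
$$
When $m$ is a power of $4$, the order of this gain is optimal up to the factor $\log m$. If $\theta=0$ and there is no maximal frame, we gain $\frac16m^{-13/2}$. The proof extracts almost equiangular vectors from an almost extremal frame by determinantal sampling, and then applies a quantitative form of Neumann's theorem on equiangular lines.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $Y$ be a finite-dimensional subspace of a Banach space $X$ over $\mathbb{K}\in\{\R,\mathbb{C}\}$. The \textit{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of the linear projections of $X$ onto $Y$. Its supremum over all spaces $X$ containing $Y$ isometrically is the \textit{absolute projection constant} $\lambda(Y)$. This paper concerns the \textit{maximal absolute projection constant}
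$$
\lambda_\mathbb{K}(m):=\sup\{\lambda(Y):\;\dim(Y)=m\}.
$$
The only fact about Banach spaces that we need is the following formula. It is derived from a result of Chalmers and Lewicki \cite{CLe}, and is due to Basso \cite{B} in the real case and to Der\c{e}gowska and Lewandowska \cite[Theorem 2.2]{DL} in general.

\begin{thm}\label{formula}
For every $m\geq1$,
$$
\lambda_\mathbb{K}(m)=\sup\bigg\{\frac1N\sum_{i,j=1}^N|U^*U|_{ij}:\;N\geq m,\;U\in\mathbb{K}^{m\times N},\;UU^*={\rm I}_m\bigg\}.
$$
\end{thm}

Unit vectors $u_1,\dots,u_N\in\mathbb{K}^m$ form an \textit{equiangular tight frame} (ETF) if $\sum_iu_iu_i^*$ is a multiple of ${\rm I}_m$ and $|\langle u_i,u_j\rangle|$ is the same for all $i\neq j$. An ETF is \textit{maximal} if $N=\frac{m(m+1)}2$ for $\mathbb{K}=\R$, or $N=m^2$ for $\mathbb{K}=\mathbb{C}$. In a real maximal ETF the common value of $|\langle u_i,u_j\rangle|$ is $1/\sqrt{m+2}$. The next estimate was stated by K\"onig and Tomczak-Jaegermann \cite{KT} and proved in \cite[Theorem 2.3]{DL}, using an idea of Bukh and Cox \cite{BC}.

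\begin{thm}\label{DLbound}
For $m>1$,
\begin{enumerate}[i)]
\item $\lambda_\R(m)\leq\delta_m:=\frac{2}{m+1}\left(1+\frac{m-1}{2}\sqrt{m+2}\right)$,
\item $\lambda_\mathbb{C}(m)\leq\frac1m\left(1+(m-1)\sqrt{m+1}\right)$.
\end{enumerate}
In each case equality holds if $\mathbb{K}^m$ contains a maximal ETF.
\end{thm}

The case of equality was studied by Kobos \cite{K}. According to Zauner's conjecture, a proof of which has recently been announced (see the account in \cite{VO}), complex maximal ETFs exist in all dimensions. This leaves no room for improving ii), so from now on $\mathbb{K}=\R$.

Real maximal ETFs are known for $m=2,3,7,23$. By a theorem of Neumann (see \cite{LS}), if more than $2m$ lines in $\R^m$ have the common angle $\arccos(1/s)$, then $s$ is an odd integer. Hence for $m\geq4$ a maximal ETF can exist only if
$$
\theta_m:={\rm dist}\big(\sqrt{m+2},\,2\mathbb{Z}+1\big)\in[0,1]
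$$
vanishes. This condition is not sufficient, as $m=47$ and $m=79$ show \cite{BMV}. It is not immediate how to turn nonexistence into a better estimate, since $N$ is unbounded in Theorem \ref{formula}. To our knowledge, the only explicit improvement of i) is the one by Sivashankar, Tang and Wakhare \cite[Theorem 4.6]{STW}.

\begin{thm}\label{STWbound}
If $m\geq4$ is even and $m+2$ is not a square, then
$$
\lambda_\R(m)\leq\delta_m-\frac{m}{2(2m)^{4m+8}}.
$$
\end{thm}

Our Theorem \ref{main} covers every dimension without a maximal ETF and replaces this superexponentially small gain by an inverse-polynomial one. For almost all $m$ the gain is $m^{-1/2-o(1)}$, and no bound valid in all dimensions without a maximal ETF can gain more than a multiple of $m^{-1/2}$ (Theorem \ref{consequences}). For comparison, the whole difference between $\delta_m$ and the Kadec--Snobar bound $\sqrt m$ is asymptotic to $m^{-1/2}$.

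We write $\log$ for the natural logarithm, and $\langle\cdot,\cdot\rangle_F$ and $\|\cdot\|_F$ for the Frobenius inner product and norm. Two classical facts will be used.
\begin{itemize}
\item (Hoffman and Wielandt \cite{HW}) If real symmetric matrices $A,B$ of the same size have eigenvalues $\alpha_1\geq\alpha_2\geq\dots$ and $\beta_1\geq\beta_2\geq\dots$, then $\sum_i(\alpha_i-\beta_i)^2\leq\|A-B\|_F^2$.
\item (Schoenberg \cite{S}) The Gegenbauer polynomial $Q(t)=t^4-\frac{6}{m+4}t^2+\frac{3}{(m+2)(m+4)}$ satisfies $\sum_{i,j}Q(\langle y_i,y_j\rangle)\geq0$ for all unit vectors $y_1,\dots,y_n\in\R^m$.
\end{itemize}

\section{Main Result.}
Throughout this section $m\geq4$ and
$$
s:=\sqrt{m+2},\qquad D:=\frac{m(m+1)}2,\qquad\textrm{so that}\qquad\delta_m=s-\frac2{s+1}.
$$
We measure how far unit vectors $y_1,\dots,y_n\in\R^m$ are from having the angles of a maximal ETF by
$$
\Delta(y_1,\dots,y_n):=\sum_{i\neq j}\big(s|\langle y_i,y_j\rangle|-1\big)^2,
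$$
where the sum runs over ordered pairs. We first show that if $\lambda_\R(m)$ is close to $\delta_m$, then there is a large system with small $\Delta$. The proof begins with the argument of \cite{BC,DL}, in which we keep the remainder terms, as was done in \cite{STW}. The vectors are then drawn from a determinantal probability measure (see \cite{Ly}), which rarely selects two almost parallel ones.

\begin{thm}\label{extraction}
Let $0<\eta\leq\frac14$ and suppose that $\lambda_\R(m)>\delta_m-\eta$. Let $2\leq n\leq D$ be an integer such that
$$
\varepsilon:=\left(\frac{3\sqrt m\,\eta D}{D-n+1}\right)^{1/2}<1.
$$
Then there are unit vectors $y_1,\dots,y_n\in\R^m$ with
$$
\Delta(y_1,\dots,y_n)\leq\frac{8.3\,\eta D^2}{(1-\varepsilon)^2\sqrt m}.
$$
\end{thm}
{\sc Proof.} By Theorem \ref{formula}, there is a matrix $U$ with columns $u_1,\dots,u_N\in\R^m$ such that $UU^\top={\rm I}_m$ and
$$
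\Phi:=\frac1N\sum_{i,j=1}^N|\langle u_i,u_j\rangle|>\delta_m-\eta.
$$
Deleting zero columns only increases $\Phi$, so we assume that there are none. Put
$$
\sigma=\sum_{i=1}^N\|u_i\|,\quad\rho=\frac{\sigma^2}N,\quad p_i=\frac{\|u_i\|}\sigma,\quad x_i=\frac{u_i}{\|u_i\|},\quad t_{ij}=|\langle x_i,x_j\rangle|,
$$
and write $\E f=\sum_{i,j}p_ip_jf(t_{ij})$ for a function $f$ of $t\in[0,1]$. Then $\Phi=\rho\,\E t$. The Cauchy--Schwarz inequality and $2\|u_i\|\|u_j\|\leq\|u_i\|^2+\|u_j\|^2$ give
\begin{equation}\label{rho}
\rho\leq\sum_{i=1}^N\|u_i\|^2=m,\qquad\rho\,\E t^2\leq\frac1N\sum_{i,j=1}^N\langle x_i,u_j\rangle^2=1.
\end{equation}
In the $D$-dimensional space of symmetric $m\times m$ matrices consider
$$
L_i=\frac1{\sqrt{m+1}}\Big(s\,x_ix_i^\top-\frac{s-\sqrt2}m\,{\rm I}_m\Big).
$$
We have $\langle L_i,L_j\rangle_F=g(t_{ij})$, where $g(t)=\frac{s^2t^2-1}{s^2-1}$. In particular $\|L_i\|_F=1$. Let $\kappa_1\geq\dots\geq\kappa_D\geq0$ be the eigenvalues of the operator $S=\sum_ip_i\langle\,\cdot\,,L_i\rangle_FL_i$ on this space. Since ${\rm tr}(S)=1$,
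$$
\E g^2={\rm tr}(S^2)=\frac1D+v,\qquad\textrm{where}\quad v:=\sum_{l=1}^D\Big(\kappa_l-\frac1D\Big)^2.
$$
For $t\in[0,1]$ we have
$$
(st-1)^2=(s-1)^2g(t)^2+h(t),\qquad h(t):=(st-1)^2\Big(1-\frac{(st+1)^2}{(s+1)^2}\Big)\geq0.
$$
Apply $\rho\,\E$ to this identity and use \eqref{rho}. With $\omega=1-\frac{(s-1)^2}D$ and $\xi=(s-1)^2v+\E h$, we obtain
$$
2s\Phi\leq s^2+\rho(\omega-\xi).
$$
As $\Phi>\delta_m-\frac14>\frac s2$, the number $\omega-\xi$ is positive, so $\rho$ may be replaced by $m$. Since $s^2+m\omega=2s\delta_m$, it follows that
\begin{equation}\label{slack}
(s-1)^2v+\E h\leq\frac{2s\eta}m.
\end{equation}

We use the two terms of \eqref{slack} separately. Note that $\frac s{\sqrt m}$, $\frac{s+1}{s-1}$ and $\frac s{s-1}$ decrease with $m$, so they are bounded by their values at $m=4$. The first term gives $Dv\leq\frac{s(s+1)}{s-1}\eta\leq3\sqrt m\,\eta$. If $\kappa_n<\frac1D$, then $(D-n+1)(\frac1D-\kappa_n)^2\leq v$. Hence in any case
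\begin{equation}\label{kappa}
\kappa_n\geq\frac{1-\varepsilon}D>0.
\end{equation}
For the second term, the inequality $st+s+2\geq(s+1)(1+t)$ yields
\begin{align*}
1-\frac{(st+1)^2}{(s+1)^2}&=\frac{s(1-t)(st+s+2)}{(s+1)^2}\geq\frac{s(1-t^2)}{s+1}\\
&=\frac{s-1}s\big(1-g(t)\big)\geq\frac{s-1}{2s}\big(1-g(t)^2\big).
\end{align*}
Therefore
\begin{equation}\label{angles}
\E\big[(1-g^2)(st-1)^2\big]\leq\frac{2s}{s-1}\,\E h\leq\frac{4s^2\eta}{m(s-1)}\leq\frac{8.3\,\eta}{\sqrt m}.
\end{equation}

It remains to select the vectors. Let $F_1,\dots,F_n$ be orthonormal eigenvectors of $S$ for $\kappa_1,\dots,\kappa_n$, and define
$$
T(L)=\big(\kappa_l^{-1/2}\langle L,F_l\rangle_F\big)_{l=1}^n\in\R^n,\qquad w_i=\sqrt{p_i}\,T(L_i).
$$
Then $\|T\|^2=1/\kappa_n$ and $\sum_iw_iw_i^\top={\rm I}_n$. For an $n$-element set $J\subset\{1,\dots,N\}$, let $\pi(J)$ be the squared determinant of the matrix with columns $w_i$, $i\in J$. By the Cauchy--Binet formula,
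$$
\sum_J\pi(J)\prod_{i\in J}(1+z_i)=\det\Big({\rm I}_n+\sum_{i=1}^Nz_iw_iw_i^\top\Big)\qquad\textrm{for all }z\in\R^N.
$$
Taking $z=0$ shows that $\pi$ is a probability distribution. Comparing the coefficients of $z_iz_j$ for $i\neq j$, we get
$$
\sum_{J\ni i,j}\pi(J)=\|w_i\|^2\|w_j\|^2-\langle w_i,w_j\rangle^2\leq\frac{p_ip_j}{\kappa_n^2}\big(1-g(t_{ij})^2\big).
$$
The inequality holds because $1-g(t_{ij})^2$ is the squared area of the parallelogram spanned by $L_i$ and $L_j$, and $T$ multiplies areas by at most $\|T\|^2$. Consequently,
$$
\sum_J\pi(J)\,\Delta\big((x_i)_{i\in J}\big)\leq\kappa_n^{-2}\,\E\big[(1-g^2)(st-1)^2\big].
$$
By \eqref{kappa} and \eqref{angles}, one of the systems $(x_i)_{i\in J}$ has the required property.\hfill$\square$

\medskip
\noindent In the opposite direction, we prove a quantitative form of Neumann's theorem. Its usual proof uses algebraic conjugates of an eigenvalue and does not survive perturbation. Instead, we use the fact that the product of the nonzero eigenvalues of a symmetric integer matrix is a nonzero integer, a device familiar from L\"uck's approximation theorem \cite{Lu}.

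\begin{thm}\label{neumann}
Suppose that $\theta=\theta_m>0$ and put $\ell=\log(2/\theta)$. Let $k>m$ be an integer such that
\begin{equation}\label{condition}
0.86\,\ell\,\frac{k-m}m\geq\frac{\log2}m+\log\bigg(1+\frac{ks}{2m}+\frac1{20}\sqrt{\frac{k-m}m}\bigg).
\end{equation}
Then all unit vectors $y_1,\dots,y_k\in\R^m$ satisfy
$$
\Delta(y_1,\dots,y_k)>\frac{(k-m)\theta^2}{100}.
$$
\end{thm}
{\sc Proof.} Suppose that $\Delta:=\Delta(y_1,\dots,y_k)\leq(k-m)\theta^2/100$. Let $G$ be the Gram matrix of the vectors and let $\alpha_1\geq\dots\geq\alpha_k\geq0$ be the eigenvalues of $sG$. Their sum is $ks$, and $\alpha_i=0$ for $i>m$. Choose an odd integer $a$ with $|a-s|=\theta$, and define a symmetric matrix $B$ by
\begin{equation}\label{defB}
B_{ii}=a,\qquad B_{ij}=\begin{cases}1&\textrm{if }G_{ij}\geq0,\\-1&\textrm{if }G_{ij}<0\end{cases}\qquad(i\neq j).
\end{equation}
Then $\|B-sG-(a-s){\rm I}_k\|_F^2=\Delta$. By the Hoffman--Wielandt inequality, the eigenvalues of $B$ are
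$$
\beta_i=\alpha_i+a-s+e_i,\qquad\textrm{where}\quad\sum_{i=1}^ke_i^2\leq\Delta.
$$
Let $r={\rm rk}(B)\geq 1$. The product of the nonzero $\beta_i$ equals the sum of the principal $r\times r$ minors of $B$. All entries of $B$ are odd, so subtracting one row of such a minor from the others shows that it is divisible by $2^{r-1}$. The product therefore has modulus at least $2^{r-1}$. Setting $b_i=|\beta_i|/2$ if $\beta_i\neq0$ and $b_i=1$ otherwise, we get
\begin{equation}\label{product}
\sum_{i=1}^k\log b_i\geq-\log2.
\end{equation}
For $i\leq m$ we have $b_i\leq1+\frac12\alpha_i+\frac12|e_i|$, and the mean of $|e_1|,\dots,|e_m|$ is at most $\sqrt{\Delta/m}$. By the concavity of the logarithm,
\begin{equation}\label{large}
\sum_{i\leq m}\log b_i\leq m\log\bigg(1+\frac{ks}{2m}+\frac1{20}\sqrt{\frac{k-m}m}\bigg).
\end{equation}
For $i>m$ put $\tau_i=|e_i|/\theta$. We claim that
$$
\log b_i\leq\ell\big(\log_2(1+\tau_i)-1\big).
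$$
If $\beta_i=0$, then $\tau_i=1$ and both sides vanish. Otherwise $\log b_i\leq-\ell+\log(1+\tau_i)$, and the claim follows from $\ell\geq\log2$. The mean of $\tau_{m+1},\dots,\tau_k$ is at most $\frac1{10}$, and $\log_2(1.1)<0.14$. Using concavity again,
\begin{equation}\label{small}
\sum_{i>m}\log b_i<-0.86\,\ell\,(k-m).
\end{equation}
Together, \eqref{product}, \eqref{large} and \eqref{small} contradict \eqref{condition}.\hfill$\square$

\medskip
\noindent When $\theta_m=0$ there is no obstruction of this kind. However, $D$ vectors with sufficiently small $\Delta$ can then be rounded to a maximal ETF.

\begin{thm}\label{rounding}
Suppose that $s$ is an odd integer and put $\nu=s(m+1)/2$. If there are unit vectors $y_1,\dots,y_D\in\R^m$ with $\Delta(y_1,\dots,y_D)\leq\frac1{9\nu^2}$, then $\R^m$ contains a maximal ETF.
\end{thm}
{\sc Proof.} Here $m\geq7$ is odd, so $\nu$ is an integer and $\nu\geq12$. Define $\Delta$, $G$, $\alpha_i$, $B$ and $\beta_i$ as in the previous proof, with $k=D$ and $a=s$. Since $\alpha_1+\dots+\alpha_m=sD=m\nu$,
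$$
\sum_{i=1}^m(\alpha_i-\nu)^2=s^2\sum_{i,j=1}^D\Big(G_{ij}^2-\frac1m\Big).
$$
Sum the polynomial identity
$$
(s^2t^2-1)^2=s^4Q(t)+\frac{4(m+1)}{m+4}\,s^2\Big(t^2-\frac1m\Big)+\frac{(m+1)^2}D
$$
over all entries $t=G_{ij}$. The diagonal terms on the left and the constant terms on the right both add up to $D(m+1)^2$. By Schoenberg's inequality and $\sqrt\Delta\leq\frac1{10}$,
$$
\sum_{i=1}^m(\alpha_i-\nu)^2\leq\frac{m+4}{4(m+1)}\sum_{i\neq j}(s^2G_{ij}^2-1)^2\leq\frac25\big(2+\sqrt\Delta\big)^2\Delta\leq2\Delta.
$$
As $\|B-sG\|_F^2=\Delta$, the Hoffman--Wielandt inequality shows that $(\beta_1,\dots,\beta_D)$ lies within Euclidean distance $d:=(1+\sqrt2)\sqrt\Delta\leq0.81/\nu$ of the vector $(\nu,\dots,\nu,0,\dots,0)$ with $m$ nonzero entries. Hence
$$
\|B^2-\nu B\|_F\leq d(\nu+d)<1.
$$
The matrix $B^2-\nu B$ has integer entries, so it is zero. Since ${\rm tr}(B)=m\nu$, the matrix $B/\nu$ is an orthogonal projection of rank $m$. Thus $B/s$ is the Gram matrix of a tight frame of $D$ unit vectors in $\R^m$, which is equiangular by \eqref{defB}.\hfill$\square$

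\medskip
\noindent We can now prove the main theorem. In part i) it is important to apply Theorem \ref{neumann} to subsystems of only $O(m\log m)$ vectors, although about $m^2/2$ are available.

\begin{thm}\label{main}
Let $m\geq4$.
\begin{enumerate}[i)]
\item If $m+2$ is not the square of an odd integer, then
$$
\lambda_\R(m)\leq\delta_m-\frac{\theta_m^2\log(2/\theta_m)}{10^4\sqrt m\,\log m}.
$$
\item If $m+2$ is the square of an odd integer and there is no maximal ETF in $\R^m$, then
$$
\lambda_\R(m)\leq\delta_m-\frac1{6\,m^{13/2}}.
$$
\end{enumerate}
In all remaining cases $\lambda_\R(m)=\delta_m$.
\end{thm}
{\sc Proof.} i) Write $\theta=\theta_m$, $\ell=\log(2/\theta)$ and $\Lambda=(\log m)/\ell$. If $a$ is an odd integer nearest to $s$, then $|s^2-a^2|\geq1$, so
\begin{equation}\label{theta}
\theta\geq\frac1{2s+1}\geq\frac1{3\sqrt m}.
\end{equation}
Thus $\ell\leq\log(6\sqrt m)\leq2\log m$, that is, $\Lambda\geq\frac12$. Put
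$$
n=D-\lfloor D/50\rfloor,\qquad k=\min\big\{n,\lceil m+2m\Lambda\rceil\big\}.
$$
Then $n\geq0.98D$, $n-1\geq0.88D$, $k\geq2m$ and $k-1\leq4m\Lambda$.

Let us verify \eqref{condition}. Since $k\leq D$, its right-hand side is at most
$$
\log\bigg(2^{1/m}\Big(1+\frac{(m+1)s}4+\frac{\sqrt m}{28}\Big)\bigg)\leq w(m):=\log\Big(\frac58m^{3/2}\Big).
$$
Indeed, the argument of the first logarithm, divided by $m^{3/2}$, decreases with $m$ and is less than $\frac58$ at $m=4$. If $k\geq m+2m\Lambda$, the left-hand side of \eqref{condition} is at least $1.72\log m>w(m)$. Otherwise $k=n$, and it suffices to check that
$$
\ell\geq q(m):=\frac{m\,w(m)}{0.86\,(n-m)}.
$$
For $m\geq8$ we bound $q(m)$ by $\frac{w(m)}{0.86(0.49m-0.51)}$, which decreases with $m$. As $m\neq7$, there are three ranges.
\begin{itemize}
\item For $m=4,5,6$ we have $n=D$ and $q(m)<1.25$, while $\theta\leq3-\sqrt6$ gives $\ell>1.28$.
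\item For $8\leq m\leq12$ we have $q(m)<0.91$, while $\theta\leq\sqrt{14}-3$ gives $\ell>0.99$.
\item For $m\geq13$ we have $q(m)<0.68<\log2\leq\ell$.
\end{itemize}
So Theorem \ref{neumann} applies, and any $k$ unit vectors in $\R^m$ have $\Delta>k\theta^2/200$. The average of $\Delta$ over the $k$-element subsystems of $y_1,\dots,y_n$ equals $\frac{k(k-1)}{n(n-1)}\Delta(y_1,\dots,y_n)$. Hence any $n$ unit vectors in $\R^m$ satisfy
\begin{equation}\label{lower}
\Delta(y_1,\dots,y_n)>\frac{n(n-1)\theta^2}{200(k-1)}\geq\frac{0.98\cdot0.88}{800}\cdot\frac{D^2\theta^2}{m\Lambda}>\frac{1.07}{10^3}\cdot\frac{D^2\theta^2}{m\Lambda}.
\end{equation}
Now suppose that $\lambda_\R(m)>\delta_m-\eta$ with $\eta=\theta^2/(10^4\sqrt m\,\Lambda)$. The function $\theta^2\log(2/\theta)$ increases on $(0,1]$, so $\theta^2/\Lambda\leq\log2/\log m\leq\frac12$. Since $D-n+1>D/50$, the number $\varepsilon$ of Theorem \ref{extraction} satisfies $\varepsilon^2\leq150\sqrt m\,\eta<0.01$. That theorem provides $n$ unit vectors with
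$$
\Delta(y_1,\dots,y_n)\leq\frac{8.3}{0.81\cdot10^4}\cdot\frac{D^2\theta^2}{m\Lambda}<\frac{1.03}{10^3}\cdot\frac{D^2\theta^2}{m\Lambda},
$$
which contradicts \eqref{lower}.

ii) Maximal ETFs exist in $\R^7$ and $\R^{23}$, so $m\geq47$. Suppose that $\lambda_\R(m)>\delta_m-\eta$ with $\eta=\frac16m^{-13/2}$, and apply Theorem \ref{extraction} with $n=D$. Here $\varepsilon^2=D/(2m^6)<10^{-4}$, so we obtain $D$ unit vectors with
$$
9\nu^2\Delta(y_1,\dots,y_D)\leq\frac{9\cdot8.3}{0.98\cdot96}\cdot\frac{(m+1)^4(m+2)}{m^5}\leq0.8\cdot1.14<1.
$$
By Theorem \ref{rounding} there is a maximal ETF in $\R^m$, contrary to the assumption.

In the remaining cases a maximal ETF exists, and Theorem \ref{DLbound} gives equality.\hfill$\square$

\medskip
Part ii) applies, for instance, to $m=47$ and $m=79$. The constants have not been optimized, and in low dimensions the gain is numerically small. For $m=4$ it is about $1.4\cdot10^{-5}$, against $4.2\cdot10^{-22}$ in Theorem \ref{STWbound}. Its behaviour as $m$ grows is as follows.

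\begin{thm}\label{consequences}
~
\begin{itemize}
\item If $m\geq4$ and $m+2$ is not the square of an odd integer, then
$$
\delta_m-\lambda_\R(m)\geq\frac1{2\cdot10^5\,m^{3/2}}.
$$
\item For all $m$ outside a set of natural density zero,
$$
\delta_m-\lambda_\R(m)\geq\frac1{\sqrt m\,\log^2m}.
$$
\item If $m=4^j$ with $j\geq1$, then
$$
\frac1{3\cdot10^4\sqrt m\,\log m}\leq\delta_m-\lambda_\R(m)\leq\frac1{\sqrt m}.
$$
\end{itemize}
\end{thm}
{\sc Proof.} The lower bounds follow from Theorem \ref{main} i) and the monotonicity of $\theta^2\log(2/\theta)$. For the first one, \eqref{theta} gives $\theta_m^2\log(2/\theta_m)\geq\frac{\log m}{18m}$. For the second, the sequence $\sqrt{m+2}$ is uniformly distributed modulo $2$, so the set of $m$ with $\theta_m^2\log2<10^4/\log m$ has density zero. For the third, $\theta_m=\sqrt m+1-s\geq3-\sqrt6$, so $\theta_m^2\log(2/\theta_m)>\frac13$.

It remains to prove the upper bound. For $m=4^j$ there are $b=\frac m2+1$ mutually unbiased bases in $\R^m$ \cite{CCKS}, that is, orthogonal matrices $O_1,\dots,O_b$ such that all entries of $O_i^\top O_l$ have modulus $1/\sqrt m$ whenever $i\neq l$. Theorem \ref{formula} with $U=b^{-1/2}[O_1|\dots|O_b]$ gives
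$$
\lambda_\R(m)\geq\frac{1+(b-1)\sqrt m}b=\sqrt m-\frac{2(\sqrt m-1)}{m+2}\geq\sqrt m-\frac2{s+1}.
$$
Hence $\delta_m-\lambda_\R(m)\leq s-\sqrt m\leq1/\sqrt m$.\hfill$\square$

\medskip
By \cite[Theorem 2.2]{STW}, the $(m+1)$-st largest adjacency eigenvalue of a graph on $n>m$ vertices is at most $\frac{\lambda_\R(m)}{2m}n-1$. So Theorem \ref{main} also improves the explicit eigenvalue bound of that paper whenever $\R^m$ contains no maximal ETF.

The last part of Theorem \ref{consequences} shows that the power $m^{-1/2}$ in Theorem \ref{main} i) cannot be improved. We have not been able to remove the logarithm or the dependence on $\theta_m$, and we do not expect the exponent $\frac{13}2$ to be optimal. We leave the following stronger statement open.

\begin{conjecture}
There is a constant $c>0$ such that
$$
\lambda_\R(m)\leq\delta_m-\frac c{\sqrt m}
$$
for every $m>1$ for which $\R^m$ contains no maximal ETF.
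\end{conjecture}

\end{document}
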